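\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\pal}{pal}

\title{Palindrome complexity and first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Allouche, Baake, Cassaigne, and
Damanik that bounds the {\em palindrome complexity\,} of a non-ultimately
periodic sequence by means of its factor complexity. The proof uses only
reflections and a count of first occurrences. It also lowers the constant
in the theorem from $16$ to $10$.
\end{abstract}

\section{Introduction}

The palindrome complexity $\pal_u(k)$ of an infinite sequence $u$ counts
the palindromes among its $\fac_u(k)$ factors of length $k$. Allouche,
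Baake, Cassaigne, and Damanik \cite{ABCD} proved that
$\pal_u(k) < \frac{16}{k}\fac_u(k+\lfloor k/4\rfloor)$ unless $u$ is
ultimately periodic. Thus a sequence of linear factor complexity has a
bounded number of palindromes of each length. Other relations between the
two functions were found later \cite{BMP,Sha}, but the only proof of this
inequality that we know of is the original one, which rests on a detailed
study of periodic palindromes. We show that this study can be avoided. We
observe that {\em three palindromes of length $k$ cannot all occur for the
first time within distance $k/2$ of one another}. Since a factor that covers
a first occurrence is itself a first occurrence, this gives at once {\em an
upper bound for the palindrome complexity of an arbitrary sequence}, and in
particular {\em the inequality above with $10$ in place of $16$}.

\section{Definitions and notations}

\subsection{Words, periods, and palindromes}

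Throughout, $u = u_0u_1u_2\ldots$ is a sequence on a finite alphabet, and
$[x,y]$ is the set of integers $i$ such that $x \leq i \leq y$. The word
$u_iu_{i+1}\ldots u_{i+n-1}$ is the {\sl factor\,} of length $n$ that
{\sl occurs at index $i$}. A word has {\sl period\,} $T \geq 1$ if any two
of its letters at distance $T$ are equal; we never require a period to be
minimal. A {\sl palindrome\,} is a word equal to its reversal. We write
$\fac_u(n)$ for the number of distinct factors of $u$ of length $n$, and
$\pal_u(n)$ for the number of those that are palindromes.

The sequence $u$ is {\sl ultimately periodic\,} if, for some $T \geq 1$,
we have $u_{i+T}=u_i$ for all large $i$. Otherwise it satisfies the
classical inequality of Morse and Hedlund \cite{MorHed}:
\begin{equation}\label{mh}
\forall n \geq 0, \ \ \fac_u(n) \geq n+1.
\end{equation}
(Indeed $\fac_u(0)=1$, and every factor extends to the right. If
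$\fac_u(n+1) \leq \fac_u(n)$, then each factor of length $n$ determines the
next letter, hence all later letters. One of these factors occurs twice, so
$u$ is ultimately periodic.)

\subsection{First occurrences}

We borrow the following notion, and the remark after it, from Go\v{c},
Schaeffer, and Shallit \cite{GSS}.

\begin{definition}
An index $i \geq 0$ is {\em $n$-novel\,} if the factor of length $n$ that
occurs at index $i$ occurs at no smaller index. There are thus exactly
$\fac_u(n)$ indexes that are $n$-novel.
\end{definition}

\begin{remark}\label{cover}
If $j$ is $k$-novel and $0 \leq m \leq j$, then every $i \in [j-m,j]$ is
$(k+m)$-novel. Indeed, the factor of length $k+m$ at index $i$ covers the
factor of length $k$ at index $j$, so an earlier occurrence of the former
would give an earlier occurrence of the latter.
\end{remark}

\section{Known results}

Nothing in this section is used in the proofs. Our goal is the following
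statement \cite[Theorem 12]{ABCD}.

\begin{theorem}[Allouche-Baake-Cassaigne-Damanik]\label{abcd}
If the sequence $u$ is not ultimately periodic, then
$$
\forall k \geq 1, \ \ \pal_u(k) <
\frac{16}{k}\,\fac_u\left(k+\left\lfloor\frac{k}{4}\right\rfloor\right).
$$
\end{theorem}

The proof in \cite{ABCD} slides a window of length $k+\lfloor k/4\rfloor$
over a chosen occurrence of each palindrome. To make all the words so
obtained distinct, it sorts the palindromes into three classes according to
their smallest period, with a rule of choice for each class. The palindromes
of even period are matched in pairs of ``twins'', and one member of each
pair is discarded. Distinctness is then checked with the theorems of
Fine-Wilf and Lyndon-Sch\"utzenberger, and non-recurrent sequences are
reduced to two-sided ones. We keep two ideas from that proof: the sliding
window, and the fact that two overlapping palindromes of equal length at
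distance $d$ create the period $2d$.

Bal\'a\v{z}i, Mas\'akov\'a, and Pelantov\'a \cite{BMP} proved that
$$
\pal_u(k)+\pal_u(k+1) \leq \fac_u(k+1)-\fac_u(k)+2
$$
for uniformly recurrent sequences whose set of factors is closed under
reversal. Recently Shallit \cite{Sha} proved that
$\pal_u(k)\log(\pal_u(k)+1) = o(\fac_u(k))$ if $u$ is not ultimately
periodic. He too starts from the first occurrence of each palindrome, but he
uses windows of length $k$, and he controls their coincidences by counting
an exceptional set of nearly periodic words.

Both steps of our proof have relatives in the literature on string
algorithms. Lemma~\ref{three} below is a variant of the known fact that long
palindromes with close centers lie in a common periodic factor; see
Apostolico, Breslauer, and Galil \cite{ABG}. Counting windows around first
occurrences is a standard way of comparing measures of compressibility with
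the factor complexity; see \cite{RRRS,KNP}.

\section{Bounding the palindrome complexity by counting first occurrences}

The theorem needs one lemma.

\begin{lemma}\label{three}
Suppose that palindromes of length $k$ occur in $u$ at indexes $a<b<c$, with
$c-a \leq k/2$. Then $c$ is not $k$-novel.
\end{lemma}

\begin{proof}
Let $d := \min(b-a,c-b)$. It suffices to show that the word
$z := u_a \ldots u_{c+k-1}$ has period $2d$, for then the palindrome at
index $c$ also occurs at index $c-2d \geq a$. Reversing $z$ preserves its
periods and exchanges the two gaps $b-a$ and $c-b$. Hence, in proving that
$z$ has period $2d$, we may assume that $d=b-a$.

For $x \in \{a,b,c\}$, the reflection $r_x(i) := 2x+k-1-i$ maps the interval
$I_x := [x,x+k-1]$ onto itself, and $u_{r_x(i)}=u_i$ for all $i \in I_x$.
Take $i$ and $j = i+2d$ in $[a,c+k-1]$. We show that $u_i=u_j$.

\begin{itemize}

\item If $j<b+k$, then $a \leq i < a+k-d$. Hence $i \in I_a$ and
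$r_a(i) \in I_b$. Since $r_b(r_a(i))=j$, we have $u_i=u_j$.

\item If $j \geq b+k$, then $k \geq 2(c-a)$ gives
$i \geq b+k-2d \geq 2c-b > c$. Hence $i$ and $j$ both lie in $I_c$, and
$r_c(i)<b+k$. The first case therefore applies to the indexes $r_c(j)$ and
$r_c(i)=r_c(j)+2d$, so that $u_i=u_{r_c(i)}=u_{r_c(j)}=u_j$. \qedhere

\end{itemize}
\end{proof}

We can now prove Theorem~\ref{abcd}, in a stronger form.

\begin{theorem}\label{main}
Let $u$ be any sequence on a finite alphabet. For all integers $k \geq 1$
and $0 \leq m \leq k/2$,
\begin{equation}\label{general}
\pal_u(k) \leq 2+\frac{2}{m+1}\,\fac_u(k+m).
\end{equation}
In particular, if $u$ is not ultimately periodic, then
$$
\forall k \geq 1, \ \ \pal_u(k) <
\frac{10}{k}\,\fac_u\left(k+\left\lfloor\frac{k}{4}\right\rfloor\right).
$$
\end{theorem}

\begin{proof}
Let $P := \pal_u(k)$, and let $n_1<\cdots<n_P$ be the indexes at which the
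$P$ palindromes of length $k$ first occur. By Lemma~\ref{three},
$$
n_j-m > n_{j-2} \geq 0 \ \ \mbox{for } 3 \leq j \leq P.
$$
Hence the intervals $[n_j-m,n_j]$, for $3 \leq j \leq P$, consist of
nonnegative integers, and no integer lies in more than two of them. All
their elements are $(k+m)$-novel by Remark~\ref{cover}. Therefore
$$
(P-2)(m+1) \leq 2\fac_u(k+m),
$$
which is (\ref{general}).

If $u$ is not ultimately periodic, take $m := \lfloor k/4\rfloor$ and
$F := \fac_u(k+m)$. Then $m+1>k/4$, and $F>k$ by (\ref{mh}). Hence
\[
P \leq 2+\frac{2F}{m+1} < \frac{2F}{k}+\frac{8F}{k} = \frac{10F}{k}.
\qedhere
\]
\end{proof}

\begin{remark}

\mbox{ }

\begin{itemize}

\item Two first occurrences can be adjacent: in $u=010101\ldots$, the two
palindromes of odd length $k$ first occur at indexes $0$ and $1$. They are
twins in the sense of \cite{ABCD}. Allowing each index to be counted twice
is what spares us from identifying such pairs. The same example, with
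$m=\lfloor k/2 \rfloor$ and $k$ large, shows that the additive constant $2$
in (\ref{general}) cannot be lowered.

\item It is stated in \cite[Remark 9]{ABCD} that $1/4$ may be replaced by
any $\alpha>0$, at the cost of an unspecified constant. If $u$ is not
ultimately periodic and $0<\alpha\leq 1/2$, then taking
$m=\lfloor\alpha k\rfloor$ in (\ref{general}) gives
$$
\pal_u(k) < \frac{2+2/\alpha}{k}\,\fac_u(k+\lfloor\alpha k\rfloor).
$$

\item If $u$ is not ultimately periodic and is {\sl recurrent\,} (every
factor occurs infinitely often), the proof in \cite{ABCD} yields the
constant $8$. So does ours. Let $m=\lfloor k/4\rfloor$, and let $P$ and $F$
be as above. Suppose first that there are $m$ consecutive indexes at which
no palindrome of length $k$ occurs. Erasing the letters before these indexes
does not change the set of factors, and it ensures that $n_j \geq m$ for
all $j$. We can then use all $P$ intervals $[n_j-m,n_j]$, which gives
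$P \leq 2F/(m+1) < 8F/k$. In the remaining case, successive occurrences of
palindromes of length $k$ are at distance at most $m \leq k/4$. By
Lemma~\ref{three} only the first two can be first occurrences, so that
$P \leq 2 < 8F/k$.

\end{itemize}

\end{remark}

\end{document}
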